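\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title[Restricted projections via submodularity]{Restricted projections onto planes via submodularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short proof is given that the projection of an analytic set $A\subseteq\mathbb{R}^3$ along $(\cos\theta,\sin\theta,1)$ has Hausdorff dimension $\min\{\dim A,2\}$ for a.e.~$\theta$. This theorem of Gan, Guo, Guth, Harris, Maldague and Wang contains the earlier lower bound of Harris. The proof uses no Fourier analysis, decoupling or incidence theorem. It rests on Fubini's theorem and a submodular inequality for the masses of boxes, and it applies to every $C^2$ curve in $S^2$ with nonvanishing geodesic curvature.
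\end{abstract}

\maketitle

\section{Introduction}

This note gives an elementary proof of the restricted projection theorem for planes in $\mathbb{R}^3$. By the theorems of Marstrand~\cite{marstrand} and Mattila~\cite{mattila}, the projection of an analytic set $A$ onto a.e.~$k$-plane has dimension $\min\{\dim A,k\}$. These theorems say nothing about a family of planes which is null in the Grassmannian. F\"assler and Orponen~\cite[Conjecture~1.6]{FO} conjectured that in $\mathbb{R}^3$ the same conclusion holds for suitably curved one-parameter families. In the model case, $\gamma(\theta)=\frac{1}{\sqrt2}(\cos\theta,\sin\theta,1)$ and $\pi_\theta$ is the orthogonal projection onto $\gamma(\theta)^\perp$.

\begin{theorem}\label{main}
Let $A\subseteq\mathbb{R}^3$ be analytic. Then, for a.e.~$\theta\in[0,2\pi)$,
\begin{equation}\label{sharp}
\dim\pi_\theta(A)=\min\{\dim A,2\}.
\end{equation}
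In particular, if $\dim A\in(3/2,5/2)$, then for a.e.~$\theta\in[0,2\pi)$,
\begin{equation}\label{harrisbound}
\dim\pi_\theta(A)\geq\max\left\{\frac{4\dim A}{9}+\frac56,\ \frac{2\dim A+1}{3}\right\}.
\end{equation}
\end{theorem}

The bound \eqref{harrisbound} is the main theorem of Harris~\cite{harris}. It follows from \eqref{sharp}, because both entries of the maximum are at most $\dim A$ when $\dim A\geq 3/2$, and at most $2$ when $\dim A\leq 5/2$.

Only the proof of Theorem~\ref{main} is new. Oberlin and Oberlin~\cite{OO} obtained \eqref{sharp} for $\dim A\geq 5/2$ from Fourier decay estimates, and Orponen and Venieri~\cite{OV} obtained it for $\dim A\leq 3/2$ by a geometric argument. Harris proved \eqref{harrisbound} by combining these results with a wave packet decomposition and a refined Strichartz inequality, and later raised the bound to $\frac12\dim A+\frac34$ in the same range~\cite{harris2}. The equality \eqref{sharp} is due to Gan, Guo, Guth, Harris, Maldague and Wang~\cite{GGGHMW}, who used the high-low method. Their paper also bounds the dimension of the exceptional set and gives positive area when $\dim A>2$; these two refinements are not reproved here. For higher dimensions see~\cite{GGW,JO}. Every earlier proof of \eqref{sharp} or \eqref{harrisbound} known to me depends on decoupling, in the form of the Bourgain--Demeter theorem~\cite{BD} or its descendants. The only results quoted in the proof below are Frostman's lemma and the mass distribution principle.

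The idea is as follows. Fix a Frostman measure on $A$, a typical point $x$ and a typical angle $\theta$. Write $\delta^{h(a,b,c)}$ for the mass of the $\delta^a\times\delta^b\times\delta^c$ box around $x$ whose third axis is parallel to $\gamma(\theta)$ and whose first axis is transverse to the light cone. The Frostman condition bounds $h(a,a,a)$ from below, and what is needed is a lower bound for $h(1,1,0)$. If $a-b\neq b-c$, then a small change of $\theta$ visibly mixes only two of the three axes, and the proof of the planar projection theorem applies to those two. The difficulty is therefore confined to the plane $a+c=2b$. If the theorem failed, the two planar estimates would force $h$ to have a crease along this plane. But $h$ is submodular, and a submodular function cannot have such a crease, since the coefficients in $a-2b+c$ include both a pair of equal signs and a pair of opposite signs.

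Several ingredients come from earlier work. The planar estimate is a localised form of Kaufman's argument~\cite{kaufman}. B\'enard and He~\cite{BH} used a submodular inequality to pass from projection theorems to bounds for anisotropic boxes. Cohen, Pohoata and Zakharov~\cite{CPZ} encoded such boxes by a Lipschitz branching function of several variables, in their work on point-line incidences. Working with one typical point, and showing that it is essentially determined by its projection, is in the spirit of Lutz and Stull~\cite{LS}. The step that I have not seen elsewhere is Lemma~\ref{profile}, which obtains the sharp exponent from these ingredients.

The same argument gives the a.e.~result of~\cite{GGGHMW} for general curves.

\begin{theorem}\label{general}
Let $\gamma$ be a $C^2$ curve in $S^2$ such that $\det(\gamma,\gamma',\gamma'')$ never vanishes, and let $\pi_\theta$ be the orthogonal projection onto $\gamma(\theta)^\perp$. Then for every analytic $A\subseteq\mathbb{R}^3$, \eqref{sharp} holds for a.e.~$\theta$.
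\end{theorem}

Section~\ref{circle} contains the proof of Theorem~\ref{main}, and Section~\ref{curves} the change of coordinates needed for Theorem~\ref{general}.

\subsection{Notation}

Hausdorff dimension is denoted by $\dim$, Lebesgue measure on the line by $\mathcal{L}^1$, and the pushforward of $\mu$ under $\pi_\theta$ by $\pi_{\theta\#}\mu$. The standard basis of $\mathbb{R}^3$ is $e_1,e_2,e_3$. For $p,q\in\mathbb{R}^3$, the relation $p\leq q$, the maximum $p\vee q$ and the minimum $p\wedge q$ are taken coordinatewise, and $|p|_1=|p_1|+|p_2|+|p_3|$.

The two standard facts used are the following.

\emph{Frostman's lemma}~\cite[Appendix~B]{BP}. If $A\subseteq\mathbb{R}^3$ is analytic and $0<s<\dim A$, then some compact subset of $A$ supports a Borel probability measure $\mu$ with $\mu(B(x,r))\lesssim r^s$ for all $x\in\mathbb{R}^3$ and $r>0$. By restricting and normalising, one can arrange that $\diam\supp\mu\leq1$.

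\emph{The mass distribution principle}~\cite[Proposition~2.3]{falconer}. If $\nu$ is a Borel probability measure on a compact subset $K$ of a Euclidean space, and
\[
\liminf_{n\to\infty}\,-\tfrac1n\log_2\nu(B(z,2^{-n}))\geq s\quad\text{for $\nu$-a.e.~$z$,}
\]
then $\dim K\geq s$.

\section{Projections along the rays \texorpdfstring{$(\cos\theta,\sin\theta,1)$}{(cos, sin, 1)}}\label{circle}

\subsection{Setup and preliminaries}

Let $I=[0,2\pi]$. For $\theta\in I$ and $y\in\mathbb{R}^3$, define coordinates $u_j=u_j(\theta,y)$ by
\[
u_1=y_3-y_1\cos\theta-y_2\sin\theta,\quad u_2=y_1\sin\theta-y_2\cos\theta,\quad u_3=y_1\cos\theta+y_2\sin\theta,
\]
so that $\partial_\theta u_1=u_2$ and $\partial_\theta u_2=u_3$. For $p\in[0,\infty)^3$, define the box
\[
T_\theta(p)=\left\{y\in\mathbb{R}^3:|u_j(\theta,y)|\leq2^{-p_j}\text{ for }j=1,2,3\right\}.
\]
The curve enters the proof only through the next lemma.

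\begin{lemma}\label{geometry}
There is a constant $C\geq1$ with the following properties.
\begin{enumerate}[\upshape(i)]
\item For each $\theta\in I$, the linear map $y\mapsto(u_1,u_2,u_3)$ and its inverse have norm at most $C$, and $|u_1|,|u_2|\leq C|\pi_\theta(y)|$.
\item Suppose that $p_1\geq p_3$, and let $\ell=\max\{p_1-p_2,p_2-p_3\}$. If $|\theta-\theta'|\leq2^{-\ell}$, then $T_{\theta}(p)\subseteq CT_{\theta'}(p)$.
\item For $i\in\{1,2\}$, $y\in\mathbb{R}^3$ and $\alpha,\beta>0$,
\[
\mathcal{L}^1\left\{\theta\in I:|u_i(\theta,y)|\leq\alpha,\ |u_{i+1}(\theta,y)|>\beta\right\}\leq C\alpha/\beta.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) holds because $u_2^2+u_3^2=y_1^2+y_2^2$, $u_1+u_3=y_3$, and $u_1,u_2$ vanish at $y=\gamma(\theta)$. For (ii), the coordinates of $y$ at the angle $\theta'=\theta+\omega$ are
\[
u_1+u_2\sin\omega+u_3(1-\cos\omega),\quad u_2\cos\omega+u_3\sin\omega,\quad u_3\cos\omega-u_2\sin\omega,
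\]
where $u_j=u_j(\theta,y)$. Since $\ell+p_2\geq p_1\geq p_3$, $\ell+p_3\geq p_2$ and $2\ell+p_3\geq p_1$, this gives $T_\theta(p)\subseteq3T_{\theta'}(p)$. For (iii), split $I$ into at most three intervals on which $u_i(\cdot,y)$ is monotone. On each of them, the integral of $|u_{i+1}|=|\partial_\theta u_i|$ over $\{|u_i|\leq\alpha\}$ is at most $2\alpha$.
\end{proof}

The constant $C$ is fixed from now on. Given a Borel probability measure $\mu$, a point $x\in\supp\mu$ and an angle $\theta\in I$, let
\[
h_n(p)=-\tfrac1n\log_2\mu\big(x+CT_\theta(np)\big),\qquad p\in[0,\infty)^3,\quad n\geq1.
\]
Call a function $h:[0,\infty)^3\to[0,\infty)$ \emph{admissible} if it has the following three properties.
\begin{enumerate}[(H1)]
\item If $p\leq q$, then $0\leq h(q)-h(p)\leq|q-p|_1$. In particular, $h$ is Lipschitz.
\item (Submodularity.) For each $j$ and each $r\geq0$, the increment $h(p+re_j)-h(p)$ is nonincreasing in the two coordinates of $p$ other than $p_j$.
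\item (Planar estimates.) If $a\geq c\geq0$ and $b,r,t\geq0$, then
\end{enumerate}
\begin{align}
h(a+r,b,c)&\geq\min\{h(a+r,b+t,c),\,h(a,b,c)+r-t\}&&\text{if }a+c\geq2b,\label{planar1}\\
h(a,b+r,c)&\geq\min\{h(a,b+r,c+t),\,h(a,b,c)+r-t\}&&\text{if }a+c\leq2b.\label{planar2}
\end{align}

Theorem~\ref{main} follows from two lemmas, which are proved in Subsections~\ref{boxes} and~\ref{crease}.

\begin{lemma}\label{limit}
Let $\mu$ be a Borel probability measure on $\mathbb{R}^3$. For $(\mu\times\mathcal{L}^1)$-a.e.~$(x,\theta)$, every increasing sequence of positive integers has a subsequence along which $h_n$ converges, at all rational points of $[0,\infty)^3$, to an admissible function.
\end{lemma}

\begin{lemma}\label{profile}
If $h$ is admissible and $0<\sigma<1$, then there exists $a\in[0,1]$ such that
\[
h(1,1,0)\geq h(a,a,a)+2\sigma(1-a).
\]
\end{lemma}

\subsection{Main part of the proof}

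\begin{proof}[Proof of Theorem~\ref{main}]
The upper bound in \eqref{sharp} holds for all $\theta$, since $\pi_\theta$ is a Lipschitz map into a plane. For the lower bound, let $0<2\sigma<\min\{\dim A,2\}$, and let $\mu$ be given by Frostman's lemma with $s=2\sigma$ and $\diam\supp\mu\leq1$.

Fix a pair $(x,\theta)$ as in Lemma~\ref{limit}, with $x\in\supp\mu$. There is then an admissible subsequential limit $h$ of $(h_n)$ with $h(1,1,0)=\liminf_n h_n(1,1,0)$. By Lemma~\ref{geometry}(i), the box $CT_\theta(na,na,na)$ has diameter $\lesssim2^{-na}$. The Frostman condition therefore gives $h(a,a,a)\geq2\sigma a$ for rational $a\geq0$, and by continuity for all $a\geq 0$. By Lemma~\ref{profile}, $h(1,1,0)\geq2\sigma$.

If $y\in\supp\mu$ and $|\pi_\theta(y-x)|\leq2^{-n}$, then $y\in x+CT_\theta(n,n,0)$, again by Lemma~\ref{geometry}(i). Hence
\[
\liminf_{n\to\infty}\,-\tfrac1n\log_2(\pi_{\theta\#}\mu)\big(B(\pi_\theta(x),2^{-n})\big)\geq\liminf_{n\to\infty}h_n(1,1,0)\geq2\sigma.
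\]
By Fubini's theorem, for a.e.~$\theta$ this holds for $\mu$-a.e.~$x$. For such $\theta$ the mass distribution principle gives $\dim\pi_\theta(A)\geq\dim\pi_\theta(\supp\mu)\geq2\sigma$. It remains to let $2\sigma$ increase to $\min\{\dim A,2\}$ along a sequence.
\end{proof}

\subsection{Masses of boxes}\label{boxes}

\begin{proof}[Proof of Lemma~\ref{limit}]
For fixed $\theta$, a \emph{$p$-cell} is a half-open dyadic box in the coordinates $(u_1,u_2,u_3)$, with side lengths $2^{-\lceil p_1\rceil},2^{-\lceil p_2\rceil},2^{-\lceil p_3\rceil}$. Let $Q_\theta(x,p)$ be the $p$-cell containing $x$, and write
\[
m_*(p)=\mu(Q_\theta(x,p)),\quad m(p)=\mu(x+T_\theta(p)),\quad m^*(p)=\mu(x+CT_\theta(p)).
\]
These are Borel functions of $(x,\theta)$, and $0<m_*(p)\leq m(p)\leq m^*(p)$ almost everywhere. Each of (H1)--(H3) will come from one integral estimate. The implicit constants depend only on $C$ and $I$.

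First let $p\leq q$, and fix $\theta$. A point of $\mathbb{R}^3$ lies in $Q+CT_\theta(p)$ for $\lesssim2^{|q-p|_1}$ of the $q$-cells $Q$. Summing over these cells gives
\begin{equation}\label{int1}
\int\frac{m^*(p)}{m_*(q)}\,d\mu(x)\leq\sum_Q\mu\big(Q+CT_\theta(p)\big)\lesssim2^{|q-p|_1}.
\end{equation}

Next let $p,q$ be arbitrary, and again fix $\theta$. Every $(p\vee q)$-cell is the intersection of a $p$-cell $P$ and a $q$-cell $Q$ which lie in the same $(p\wedge q)$-cell $R$. Hence, summing over the cells $R$ of positive measure,
\begin{equation}\label{int2}
\int\frac{m_*(p)\,m_*(q)}{m_*(p\vee q)\,m_*(p\wedge q)}\,d\mu(x)\leq\sum_R\sum_{P,Q\subseteq R}\frac{\mu(P)\mu(Q)}{\mu(R)}=1.
\end{equation}

Finally let $p_1\geq p_3$ and $r,t\geq0$. Let $\ell\geq0$ be as in Lemma~\ref{geometry}(ii), and let $i\in\{1,2\}$ be any index with $p_i-p_{i+1}=\ell$. This time fix $x\in\supp\mu$, and put
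\[
E_\theta=T_\theta(p+re_i)\setminus T_\theta(p+re_i+te_{i+1}).
\]
If $y\in E_\theta$, then $|u_i|\leq2^{-p_i-r}$ and $|u_{i+1}|>2^{-p_{i+1}-t}$. By Lemma~\ref{geometry}(iii), each $y$ therefore lies in $E_\theta$ for a set of $\theta$ of measure at most $C2^{t-r-\ell}$. Divide $I$ into $\lesssim2^\ell$ intervals $J$ of length at most $2^{-\ell}$, and let $K_J=\bigcap_{\theta\in J}CT_\theta(p)$. By Lemma~\ref{geometry}(ii),
\[
E_\theta\subseteq T_\theta(p)\subseteq K_J\subseteq CT_\theta(p)\qquad\text{for all }\theta\in J.
\]
In particular $\mu(x+K_J)>0$, and Fubini's theorem gives
\[
\int_J\frac{\mu(x+E_\theta)}{m^*(p)}\,d\theta\leq\frac{1}{\mu(x+K_J)}\int_J\mu(x+E_\theta)\,d\theta\leq C2^{t-r-\ell}.
\]
Summing over $J$,
\begin{equation}\label{int3}
\int_I\frac{m(p+re_i)-m(p+re_i+te_{i+1})}{m^*(p)}\,d\theta\lesssim2^{t-r}.
\end{equation}

If nonnegative functions $X_n$ have bounded integrals, then $\sum_n n^{-2}X_n$ is integrable, so almost everywhere $X_n\leq n^2$ for all large $n$. Apply this on $\mathbb{R}^3\times I$ to the integrands in \eqref{int1}--\eqref{int3}, divided by the stated bounds, with $p,q,r,t$ replaced by $np,nq,nr,nt$. The conclusion is that for a.e.~$(x,\theta)$, for each of the countably many permitted choices of rational $p,q,r,t$ and of $i$, and for all large $n$,
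\begin{align}
m^*(np)&\leq n^2\,2^{n|q-p|_1}\,m_*(nq)\qquad(p\leq q),\label{pt1}\\
m_*(np)\,m_*(nq)&\leq n^2\,m_*(n(p\vee q))\,m_*(n(p\wedge q)),\label{pt2}\\
m(n(p+re_i))&\leq m(n(p+re_i+te_{i+1}))+n^2\,2^{n(t-r)}\,m^*(np).\label{pt3}
\end{align}

Fix such a pair $(x,\theta)$. By \eqref{pt1} with $q=p$, each of $m_*(np)$, $m(np)$ and $m^*(np)$ equals $2^{-nh_n(p)+O(\log n)}$. By \eqref{pt1} with $p=0$, $0\leq h_n(q)\leq|q|_1+o(1)$. A diagonal argument therefore gives a subsequence of any given sequence along which $h_n$ converges at all rational points, to $h$ say.

Apply $-\frac1n\log_2$ to \eqref{pt1}--\eqref{pt3} and pass to the limit. The first inequality, together with the monotonicity of $h_n$, gives (H1). The second gives
\[
h(p\vee q)+h(p\wedge q)\leq h(p)+h(q).
\]
Applied to the points $p+re_j$ and $q$, where $q\geq p$ and $q_j=p_j$, this is (H2). The third gives \eqref{planar1} when $i=1$ and \eqref{planar2} when $i=2$. So far the parameters are rational. By (H1), $h$ has a Lipschitz extension to $[0,\infty)^3$, and (H1)--(H3) extend to real parameters by continuity.
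\end{proof}

\subsection{Admissible functions}\label{crease}

Say that a nondecreasing function $F$ \emph{grows at} $c$ if $F(c+t)>F(c)$ for every $t>0$. If $F$ is continuous and grows at only finitely many points of $(\alpha,\beta)$, then it is constant on $[\alpha,\beta]$. Indeed, for each $v\in(F(\alpha),F(\beta))$, it grows at the last point where it takes the value $v$.

\begin{proof}[Proof of Lemma~\ref{profile}]
Choose a point $(a,b_0)$ at which
\[
(a',b')\mapsto h(a',b',0)-\sigma(a'+b'),\qquad0\leq b'\leq a'\leq1,
\]
attains its minimum. Comparison with $(1,1)$ gives $h(1,1,0)\geq h(a,b_0,0)+2\sigma(1-a)$, so it suffices to prove that
\begin{equation}\label{goal}
h(a,b_0,0)=h(a,a,a).
\end{equation}
Comparison with $(a-r,b_0)$ and $(a,b_0-r)$, followed by (H2), shows that for all $c\geq0$,
\begin{align}
h(a,b,c)-h(a-r,b,c)&\leq\sigma r&&\text{if }0\leq r\leq a-b_0\text{ and }b\geq b_0,\label{slopea}\\
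h(a,b_0,c)-h(a,b_0-r,c)&\leq\sigma r&&\text{if }0\leq r\leq b_0.\label{slopeb}
\end{align}
Let $F(c)=h(a,b_0,c)$ and $c_0=\max\{2b_0-a,0\}$. It will be shown that
\[
h(a,b_0,0)=F(c_0)=F(a)=h(a,a,a).
\]

\emph{Step 1: $F$ is constant on $[0,c_0]$.} Let $0<c<c_0$, and put $r=b_0-(a+c)/2>0$. By \eqref{planar2} at the point $(a,b_0-r,c)$, and then \eqref{slopeb},
\[
F(c)\geq\min\{F(c+t),\,F(c)+(1-\sigma)r-t\}.
\]
Taking $0<t<(1-\sigma)r$ shows that $F$ does not grow at $c$. This proves Step~1.

If $b_0=a$, then $c_0=a$ and \eqref{goal} follows. Assume from now on that $b_0<a$, so that $c_0<a$.

\emph{Step 2: $h(a,b,c)=F(c)$ whenever $0\leq c<a$ and $b_0\leq b\leq(a+c)/2$.} Let $b_0<b<(a+c)/2$, and put $r=\min\{a-b_0,\,a-c,\,a+c-2b\}>0$. By \eqref{planar1} at the point $(a-r,b,c)$, and then \eqref{slopea},
\[
h(a,b,c)\geq\min\{h(a,b+t,c),\,h(a,b,c)+(1-\sigma)r-t\}.
\]
As before, $h(a,\cdot,c)$ does not grow at $b$, which proves Step~2. Taking $b=(a+c)/2$ and letting $c\to a$ gives $h(a,a,a)=F(a)$.

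\emph{Step 3: $F$ is constant on $[c_0,a]$.} Otherwise $F$ grows at five points $c_1,\dots,c_5$ with $c_0<c_1<\dots<c_5<a$. Choose $t>0$ such that consecutive terms of this list differ by at least $4t$. For $1\leq k\leq5$ let $b_k=(a+c_k)/2$, so that $b_{k-1}\leq b_k-2t$. Define
\[
D(b,c)=h(a,b,c)-h(a-4t,b,c).
\]
By (H1), $0\leq D\leq4t$, and by (H2), $D$ is nonincreasing in both variables.

Fix $k$. By (H2) and Step~2,
\begin{align*}
h(a-4t,b_k,c_k+t)-h(a-4t,b_k,c_k)&\geq h(a,b_k,c_k+t)-h(a,b_k,c_k)\\
&=F(c_k+t)-F(c_k)>0.
\end{align*}
Apply \eqref{planar2} with $r=2t$ at the point $(a-4t,b_k-2t,c_k)$. This is allowed, since $a-4t\geq c_k$ and $(a-4t)+c_k=2(b_k-2t)$. By the last display, the first entry of the minimum in \eqref{planar2} is strictly larger than the left-hand side. The second entry therefore gives
\[
h(a-4t,b_k,c_k)\geq h(a-4t,b_k-2t,c_k)+t.
\]
On the other hand, $h(a,b_k,c_k)=h(a,b_k-2t,c_k)$ by Step~2. Subtracting,
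\[
D(b_k,c_k)\leq D(b_k-2t,c_k)-t.
\]
The ten points
\[
(b_1-2t,c_1),\ (b_1,c_1),\ (b_2-2t,c_2),\ (b_2,c_2),\ \dots,\ (b_5-2t,c_5),\ (b_5,c_5)
\]
form a chain which is nondecreasing in both coordinates. Along it $D$ never increases, and five times it drops by at least $t$. This contradicts $0\leq D\leq4t$, and so proves Step~3 and \eqref{goal}.
\end{proof}

\section{Curves of nonvanishing geodesic curvature: Proof of Theorem~\ref{general}}\label{curves}

\begin{proof}[Proof of Theorem~\ref{general}]
It suffices to work near one parameter value $\theta_0$. Rotate so that $\gamma(\theta_0)=e_3$ and $\gamma'(\theta_0)$ is parallel to $e_2$, and take $\gamma_2/\gamma_3$ as the new parameter. This $C^2$ change of variable preserves null sets. Then $\gamma(\theta)$ is a multiple of $(\phi(\theta),\theta,1)$ for $\theta$ in a compact interval $I$, where $\phi\in C^2(I)$, and the determinant condition says that $\phi''$ never vanishes. Define
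\[
u_3=y_3,\qquad u_2=y_2-\theta y_3,\qquad u_1=y_1-\phi(\theta)y_3-\phi'(\theta)u_2,
\]
so that
\[
\partial_\theta u_1=-\phi''u_2,\qquad\partial_\theta u_2=-u_3,\qquad\partial_\theta u_3=0.
\]
Section~\ref{circle} used nothing about the coordinates beyond their continuity in $\theta$ and Lemma~\ref{geometry}, so only that lemma needs to be checked.

Part (i) holds because the change of coordinates is triangular with unit diagonal and bounded entries, and $u_1,u_2$ vanish at $y=\gamma(\theta)$. For (ii), let $y\in T_\theta(p)$. At all angles within $2^{-\ell}$ of $\theta$, integrating the equations above gives first
\[
|u_2|\leq2^{-p_2}+2^{-\ell-p_3}\leq2\cdot2^{-p_2},
\]
and then
\[
|u_1|\leq2^{-p_1}+2\lVert\phi''\rVert_\infty2^{-\ell-p_2}\lesssim2^{-p_1}.
\]
For (iii), $u_2$ is affine in $\theta$, so $I$ splits into at most two intervals on which $u_1$ and $u_2$ are both monotone. Since $|u_{i+1}|\lesssim|\partial_\theta u_i|$, the earlier argument applies.
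\end{proof}

\end{document}
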